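\documentclass[prd,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Comments on scaling solutions on a Dvali-Gabadadze-Porrati brane: a necessary and sufficient condition, and the late-time attractor of the exponential potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that a scalar field with a runaway potential on the normal branch of the Dvali-Gabadadze-Porrati (DGP) model scales with a barotropic fluid at late times if and only if $\phi^2V(\phi)$ tends to a positive limit below an explicit threshold, equal to $8\mu^4/r_c^2$ for dust. In that case every solution scales. For dust and an exponential potential, the model discussed by Quiros, Garc\'{\i}a-Salcedo and Moreno [arXiv:0812.1739], every solution is shown to converge to a point on a half-line of critical points at infinity, and each point of this half-line is reached.
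\end{abstract}

\maketitle

The observed acceleration of the universe \cite{obs} has motivated both new matter fields and large-distance modifications of gravity. In models of either kind special attention is paid to scaling solutions, along which a scalar field keeps a fixed share of the total energy density. In general relativity they are the late-time attractors of sufficiently steep exponential potentials \cite{wands}.

In the Dvali-Gabadadze-Porrati (DGP) model \cite{dgp} gravity on a brane becomes five-dimensional beyond a crossover length $r_c$. The cosmological solutions fall into a self-accelerating branch and a normal branch, also called the Minkowski phase \cite{deffayet}. The corrections grow as the density falls, so the late-time attractors of general relativity need not survive.

Zhang and Zhu \cite{zhang} studied dust and a scalar field with an exponential potential on the normal branch, and concluded that there are no scaling solutions. Quiros, Garc\'{\i}a-Salcedo and Moreno \cite{quiros} (see also \cite{qgmm}) pointed out that the scaling point of \cite{wands} persists on the four-dimensional boundary of the phase space, where it is a saddle. Their numerical trajectories leave this boundary without approaching any isolated attractor. Later work extended the critical point analysis to potentials for which $\Gamma=VV_{\phi\phi}/V_\phi^2$ is a function of $V_\phi/V$ \cite{leyva}, to interacting fields \cite{dutta}, and to branes with positive tension, including points at infinity \cite{zon}.

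The work closest to ours is that of Copeland, Lee, Lidsey and Mizuno \cite{cllm}. They constructed the special DGP potentials that admit an exactly scaling solution, and showed that this solution is a stable fixed point. They also noted that at late times the normal branch obeys the same law $H\propto\rho$ as a Randall-Sundrum brane at high energy, so that these potentials fall off as $\phi^{-2}$. For the law $H\propto\rho$, the scaling, scalar-dominated and kinetic-dominated solutions of inverse-power and exponential potentials, and their stability, were studied in \cite{mmy,st,mlc}.

Here we treat all runaway potentials and all initial data, with the full DGP Friedmann equation. We prove that a single asymptotically scaling solution forces $\phi^2V$ to converge, and that convergence to a limit in the appropriate range forces every solution to scale. Nothing is assumed about the asymptotics of $V_\phi/V$ or $\Gamma$. We also obtain the sharp lower bound on $\phi^2V$ that guarantees scalar field domination. Finally, for dust and any potential that decays at least exponentially, we find the exact set of end states. This settles the late-time behaviour of the model of \cite{zhang,quiros}. The results are collected in Table \ref{tab1}. The limiting values in its second and third rows are those of the known inverse-square solutions \cite{mmy,st,mlc}.

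\begin{table}[tbp]
\caption{Late-time limits, valid for every solution on the normal branch. Here $A=r_c^2\phi^2V/4\mu^4$, $A_c=4/\gamma-2$, and $q$ is the deceleration parameter. A dash means that no limit is asserted.}
\begin{tabular}{l@{\hspace{24pt}}c@{\hspace{24pt}}c@{\hspace{24pt}}c}
\hline\hline
Potential as $\phi\to\infty$ & $\rho_\phi/\rho$ & $\omega_\phi$ & $q$\\ \hline
$\liminf A\ge A_c$ & $1$ & -- & --\\[3pt]
$A\to A_*\in[A_c,\infty)$ & $1$ & $\frac{2-A_*}{2+A_*}$ & $\frac{10-A_*}{2+A_*}$\\[3pt]
$A\to A_*\in(0,A_c)$ & $\sqrt{A_*/A_c}$ & $\gamma-1$ & $3\gamma-1$\\[3pt]
$A\to0$, $V$ convex & $0$ & -- & $3\gamma-1$\\[3pt]
$V=O(e^{-\lambda\phi/\mu})$, $\lambda>0$, dust & $0$ & $1$ & $2$\\[2pt]
\hline\hline
\end{tabular}\label{tab1}
\end{table}

We begin with the field equations, in the notation of \cite{zhang,quiros}. On a spatially flat brane
\be
3\mu^2H^2=\rho+\rho_0+\theta\rho_0\left(1+\frac{2\rho}{\rho_0}\right)^{1/2},\qquad \rho_0=\frac{6\mu^2}{r_c^2},
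\ee
where $\mu$ is the reduced Planck mass, $H=\dot a/a$, $\rho=\rho_\phi+\rho_m$ and $\rho_\phi=\dot\phi^2/2+V$. We measure time in units of $r_c/2$, the field in units of $\mu$, and densities in units of $4\mu^2/r_c^2$. An expanding universe then obeys
\be
H=\tfrac12\left(\sqrt{1+4\rho/3}+\theta\right),\qquad \dot\rho_m=-3\gamma H\rho_m,\qquad \ddot\phi+3H\dot\phi+V_\phi=0.\label{field}
\ee
The barotropic index $\gamma\in(0,2)$ is constant, and dust has $\gamma=1$. Unless otherwise stated we take the normal branch, $\theta=-1$, on which $\rho=3H(1+H)$.

Throughout, $V$ is a \emph{runaway potential}: a $C^1$ function on an interval $(\phi_-,\infty)$ with $V>0$, $V_\phi<0$ and $V\to0$ as $\phi\to\infty$. If $\phi_-$ is finite we require $V\to\infty$ there. A \emph{solution} is a maximally extended solution of (\ref{field}) with $\rho_m>0$. Limits along solutions refer to $t\to\infty$. The letters $c$ and $C$ denote positive constants, which may depend on the solution and change from line to line.

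A prime will denote the derivative with respect to $\tau=3\ln a$. We define
\be
\Omega=\frac{\rho_\phi}{\rho},\qquad g=1+\omega_\phi=\frac{\dot\phi^2}{\rho_\phi},\qquad \sigma=\frac{3H}{\rho}=\frac1{1+H},\qquad A=\phi^2V,\qquad A_c=\frac4\gamma-2.
\ee
Then $V=(1-g/2)\rho_\phi$, $\rho_\phi'=-g\rho_\phi$, $\rho_m'=-\gamma\rho_m$, and
\be
\left(\ln\frac{\Omega}{1-\Omega}\right)'=\gamma-g,\qquad q=-1+3\,\frac{1+H}{1+2H}\left[g\Omega+\gamma(1-\Omega)\right].\label{Om}
\ee
Our first result is the following.

\medskip
\noindent\textbf{Theorem 1.} {\it
(a) For each $\Omega_*\in(0,1)$ the following are equivalent:

(i) some solution has $\Omega\to\Omega_*$;

(ii) every solution has $\Omega\to\Omega_*$ and $g\to\gamma$;

(iii) $A(\phi)\to A_c\Omega_*^2$ as $\phi\to\infty$.

\noindent(b) If $\liminf_{\phi\to\infty}A\ge A_c$, every solution has $\Omega\to1$. If in addition $A\to A_*<\infty$, then $g\to4/(2+A_*)$.

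\noindent(c) If some solution has $\Omega\to0$, then $A\to0$. If $A\to0$ and $V$ is convex for large $\phi$, every solution has $\Omega\to0$.}
\medskip

By (a), the constant in (b) cannot be lowered. Part (a) covers, for example, the tail $V=A_*\phi^{-2}(1+\phi^{-1}\sin\phi)$ with $0<A_*<A_c$, for which $\phi V_\phi/V$ has no limit and $\Gamma$ is unbounded.

\emph{The field always runs away.} We first show, by arguments familiar from general relativity \cite{rendall}, that every solution exists for all future time and satisfies
\be
a\to\infty,\qquad \dot\phi>0\ \text{eventually},\qquad \phi\to\infty,\qquad \rho\to0,\qquad\sigma\to1.\label{run}
\ee
Since $\rho$ decreases, $H$, $\dot\phi$ and $V$ are bounded to the future, which gives global existence. If $a$ were bounded, then $\rho_m$ and hence $H$ would be bounded away from zero, a contradiction. So $a\to\infty$ and $\rho_m\to0$.

The quantity $a^3\dot\phi$ increases, since its time derivative is $-a^3V_\phi$. Suppose that $\phi$ is bounded above. Then $V\ge c$, so $a$ grows exponentially, and $\dot\phi\ge-Ca^{-3}$ shows that $\phi$ is bounded below. As $V$ is bounded, $\phi$ stays in a compact subset of $(\phi_-,\infty)$, where $-V_\phi\ge c$. Because $H$ is bounded, it follows that $d(a^3\dot\phi)/dt\ge c\,d(a^3)/dt$. Hence $\liminf\dot\phi>0$, a contradiction. Therefore $\phi$ is unbounded above, $a^3\dot\phi$ becomes and stays positive, and $\phi\to\infty$.

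If the decreasing function $\rho_\phi$ had a positive limit, so would $\dot\phi^2$ and $H$. This is incompatible with $\dot\rho_\phi=-3H\dot\phi^2$, and (\ref{run}) follows. From now on we consider only times at which $\phi$ and $\dot\phi$ are positive.

\emph{Dynamical variables.} To eliminate $V_\phi$ from the equations we use $s=\ln\phi$ as the time, and set
\be
u=\phi^2\rho_\phi,\qquad v=\phi^2\rho_m,\qquad z=\phi\dot\phi=\sqrt{2(u-A)}.
\ee
Thus $\Omega=u/(u+v)$ and $g=z^2/u$. The two continuity equations become
\be
\frac{du}{ds}=2u-\sigma(u+v)z,\qquad \frac{dv}{ds}=v\left[2-\gamma\sigma\,\frac{u+v}{z}\right].\label{uv}
\ee
Since $\phi'=\sqrt{g\rho_\phi}/(\sigma\rho)$, we also have
\be
(\sqrt v)'=-\frac\gamma2\sqrt v+\frac1\sigma\sqrt{g\Omega(1-\Omega)}.\label{lin}
\ee
This is a damped linear equation for $\sqrt v$ with a bounded source. Hence $v$ is bounded on every solution. Moreover, if the source tends to $S$, then $\sqrt v\to2S/\gamma$.

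\emph{Necessity of the conditions on $V$.} Suppose that $\Omega\to\Omega_*\in(0,1)$ on some solution. Then $\rho_\phi(\tau+\delta)/\rho_\phi(\tau)\to e^{-\gamma\delta}$ for each $\delta>0$. We deduce that $g$ converges, by the argument of the monotone density theorem \cite{bgt}. Integrate the identity $(e^{2\tau}\rho_\phi)'=2e^{2\tau}V$ over $[\tau,\tau+\delta]$. Since $V$ decreases along the solution,
\be
V(\tau+\delta)\le\frac{e^{2\delta}\rho_\phi(\tau+\delta)-\rho_\phi(\tau)}{e^{2\delta}-1}\le V(\tau).
\ee
With $r_\delta=(e^{(2-\gamma)\delta}-1)/(e^{2\delta}-1)$ this yields
\be
r_\delta\le\liminf\frac V{\rho_\phi}\le\limsup\frac V{\rho_\phi}\le e^{\gamma\delta}r_\delta .
\ee
Letting $\delta\to0$ gives $V/\rho_\phi\to1-\gamma/2$, that is, $g\to\gamma$. Equation (\ref{lin}) now gives $v\to4\Omega_*(1-\Omega_*)/\gamma$. Hence $u\to4\Omega_*^2/\gamma$ and $A=(1-g/2)u\to A_c\Omega_*^2$. The field passes through all large values, so (i) implies (iii).

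If instead $\Omega\to0$, then (\ref{lin}) gives $v\to0$, and $A\le u=v\Omega/(1-\Omega)\to0$. This is the first half of (c).

\emph{Scalar field domination.} Put $F=vu^{1-\gamma}$. Using $u=z^2/2+A$, we can write (\ref{uv}) as
\be
\frac{d\ln u}{ds}=2-\frac{\sigma z}{\Omega},\qquad \frac{d\ln v}{ds}=2-\frac{\gamma\sigma}{\Omega}\left(\frac z2+\frac Az\right).
\ee
Since $\gamma A_c=4-2\gamma$, we obtain the exact identity
\be
\frac{d\ln F}{ds}=\gamma A_c\left(1-\frac{\sigma B}{\Omega}\right),\qquad B=\frac z4+\frac A{A_cz}.\label{F}
\ee
Here $B\ge z/4$, and $B\ge\sqrt{A/A_c}$ by the inequality of arithmetic and geometric means. Consequently $u\le(8+A_c)B^2$.

Assume $\liminf A\ge A_c$, so that $\liminf\sigma B\ge1$. Fix $\varepsilon>0$ and let $u_1=9(8+A_c)$. If $u\ge u_1$, then $B\ge3$. If $u\le u_1$ and $F\ge\varepsilon$, then
\be
\frac1\Omega=1+Fu^{\gamma-2}\ge1+\varepsilon u_1^{\gamma-2}.
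\ee
In both cases (\ref{F}) shows that, for large $s$, $d\ln F/ds\le-c$ whenever $F\ge\varepsilon$. So $F$ falls below $\varepsilon$ and stays there, and therefore $F\to0$. Since $u\ge A$ is bounded away from zero, $Fu^{\gamma-2}\to0$. Thus $\Omega\to1$, which is the first half of (b).

\emph{Global attraction.} Now let $A\to A_*\in(0,\infty)$. We first confine the trajectory to a compact region away from $z=0$, where (\ref{uv}) is singular. Let $v_1$ be an upper bound for $v$, and take $0<\delta\le\min(1/2,A_*/4)$. For large $s$ we have $|A-A_*|\le\delta$ and $5/6\le\sigma\le2$. If $u\ge A_*+5$, then $z\ge3$ and $du/ds\le-u/2$. If $u\le A_*+\delta$, then $z\le2\sqrt\delta$ and $u\ge A\ge3A_*/4$, so that
\be
\frac{du}{ds}\ge\frac32A_*-4(A_*+1+v_1)\sqrt\delta\ge A_*
\ee
provided that $\delta$ was chosen small enough. The trajectory therefore enters, and remains in, the rectangle
\be
R=[A_*+\delta,A_*+5]\times[0,v_1].
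\ee

On a neighbourhood of $R$ we regard (\ref{uv}) as a planar system with given coefficients $A(s)$ and $\sigma(s)$. It converges uniformly to the smooth autonomous system with $A=A_*$ and $\sigma=1$. We use the following theorem of Markus \cite{markus,thieme}. Let a continuous, locally Lipschitz, time-dependent vector field converge locally uniformly to a locally Lipschitz autonomous one, and let a solution remain in a compact subset of the domain. Then its future limit set $\Lambda$ is nonempty, compact, and invariant under the autonomous flow. If $\Lambda$ contains a point whose autonomous orbit converges to an asymptotically stable critical point, then the solution itself converges to that critical point.

Suppose first that $\Lambda$ lies on the line $v=0$. There the autonomous flow is $du/ds=u(2-z)$, whose only compact invariant set in $R$ is the point $u=A_*+2$. Hence
\be
\Omega\to1,\qquad g\to\frac4{2+A_*}.\label{dom}
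\ee
If $A_*\ge A_c$, we already know that $\Omega\to1$, so $v\to0$ and (\ref{dom}) holds. This completes (b). If $A_*<A_c$, the limit of $g$ in (\ref{dom}) exceeds $\gamma$. By (\ref{Om}), $\Omega$ would then eventually decrease, which is incompatible with $\Omega<1$ and $\Omega\to1$. So for $A_*<A_c$ the set $\Lambda$ contains a point with $v>0$.

On the region $u>A_*$, $v>0$, we write the autonomous system in the coordinates $(\Omega,g)$, with time $d\tau=(u+v)\,ds/z$. The factor $(u+v)/z$ lies between positive constants on $R$. From $g=2-2A_*/u$ we find
\be
\Omega'=\Omega(1-\Omega)(\gamma-g),\qquad g'=\frac{g(2-g)}{\psi(g)}\left[\Omega-\psi(g)\right],\qquad \psi(g)=\frac z2=\sqrt{\frac{A_*g}{2(2-g)}}.\label{pp}
\ee
The function $\psi$ is strictly increasing, and $\Omega_*=\psi(\gamma)=\sqrt{A_*/A_c}$ lies in $(0,1)$. System (\ref{pp}) has predator-prey form, and the Lyapunov construction known for such systems \cite{hsu} leads to
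\be
L=\int_\gamma^g\frac{(\xi-\gamma)\psi(\xi)}{\xi(2-\xi)}\,d\xi+\int_{\Omega_*}^\Omega\frac{\xi-\Omega_*}{\xi(1-\xi)}\,d\xi .
\ee
Indeed,
\be
L'=(g-\gamma)\left[\Omega-\psi(g)\right]+(\Omega-\Omega_*)(\gamma-g)=-(g-\gamma)\left[\psi(g)-\psi(\gamma)\right]\le0.
\ee
Both integrals in $L$ are nonnegative, and $L$ vanishes only at $(\Omega_*,\gamma)$. This point is also the only invariant subset of the line $g=\gamma$, on which $L'=0$. By LaSalle's invariance principle it is asymptotically stable, and it attracts every orbit that stays in a compact subset of $(0,1)\times(0,2)$.

Take a point of $\Lambda$ with $v>0$. Its autonomous orbit stays in $\Lambda\subset R$, so $g$ keeps away from $0$ and $2$, and $\Omega$ keeps away from $0$. Also $\Omega$ keeps away from $1$, where $L$ diverges. This orbit therefore converges to $(\Omega_*,\gamma)$, and by Markus' theorem so does the original solution. Thus (iii) implies (ii). Since (ii) implies (i), part (a) is proved.

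\emph{Fluid domination.} Let $A\to0$, with $V$ convex for large $\phi$, and put $\chi=-V_\phi/V^{3/2}$. For $h=V/(2|V_\phi|)$, convexity gives $V(\phi+h)\ge V(\phi)/2$. Hence $A(\phi+h)\ge h^2V/2=1/(8\chi^2)$, and so $\chi\to\infty$. Differentiating $V=(1-g/2)\rho_\phi$ gives
\be
(\sqrt g)'=\left(1-\frac g2\right)\left(\frac{\chi\Omega}{\sigma}\sqrt{1-\frac g2}-\sqrt g\right).
\ee
Fix $g_1\in(\gamma,2)$ and $\varepsilon\in(0,1)$. At late times $(\sqrt g)'\ge1$ whenever $\Omega\ge\varepsilon$ and $g\le g_1$.

Consider a late interval on which $\Omega\ge\varepsilon$. After an initial stretch of length at most $\sqrt2$, we have $g\ge g_1$ for the rest of the interval. By (\ref{Om}), the ratio $\Omega/(1-\Omega)$ grows by at most a factor $e^{\sqrt2\gamma}$ on the initial stretch, and decays exponentially afterwards. So $\Omega$ does fall below $\varepsilon$, and every later excursion starts from $\Omega=\varepsilon$. It follows that
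\be
\limsup\frac{\Omega}{1-\Omega}\le e^{\sqrt2\gamma}\frac{\varepsilon}{1-\varepsilon}.
\ee
Letting $\varepsilon\to0$ completes the proof of Theorem 1.

We now specialize to dust and return to the variables of \cite{zhang,quiros}, which in our units are
\be
x=\frac{\dot\phi}{\sqrt6H},\qquad y=\frac{\sqrt V}{\sqrt3H},\qquad b=\frac1{\sqrt2H}.
\ee
By (\ref{run}), $b\to\infty$ on every solution. The next result determines what happens to $x$ and $y$ for steep potentials. It does not require convexity.

\medskip
\noindent\textbf{Theorem 2.} {\it For $\gamma=1$ the following are equivalent:

(i) $a^6\rho_\phi$ is bounded to the future on some solution;

(ii) on every solution $x\to x_\infty\in(0,\infty)$, $y\to0$, and $a^6\rho_\phi$ has a finite positive limit;

(iii) $V=O(e^{-\lambda\phi})$ as $\phi\to\infty$, for some $\lambda>0$.

\noindent In that case, a number $x_\infty>0$ is the limit of $x$ on some solution if and only if
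\be
\int^\infty\phi\;e^{\sqrt6\,\phi/x_\infty}\,V(\phi)\,d\phi<\infty.\label{crit}
\ee}

\emph{Convergence.} The ratio $j=\dot\phi/\rho_m$ is proportional to $a^3\dot\phi$, so it increases to a limit $j_\infty\in(0,\infty]$. In terms of it, $x=\sqrt{3/2}\,(1-\Omega)j/\sigma$, and the field equations are equivalent to
\be
\frac{d(j^2)}{d\phi}=\frac{2|V_\phi|}{\rho_m^2},\qquad \frac{d\ln\rho_m}{d\phi}=-\frac\sigma j\left(1+\frac{\rho_\phi}{\rho_m}\right),\qquad \rho_\phi=\frac12j^2\rho_m^2+V.\label{j}
\ee

Suppose that $j_\infty<\infty$. Then $|V_\phi|/\rho_m^2$ is integrable. Since $\rho_m$ decreases,
\be
\frac V{\rho_m^2}\le\int_\phi^\infty\frac{|V_\phi|}{\rho_m^2}\,d\xi\to0 .
\ee
Hence $\rho_\phi/\rho_m^2\to j_\infty^2/2$, $\Omega\to0$, $y\to0$ and $x\to x_\infty=\sqrt{3/2}\,j_\infty$. The solution thus has the properties listed in (ii). Also $d\ln\rho_m/d\phi\to-1/j_\infty$, so $\rho_m$ and $V=o(\rho_m^2)$ decay exponentially in $\phi$. Condition (i) bounds $j^2\le2\rho_\phi/\rho_m^2$, and therefore (i) implies (iii).

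Now assume (iii), and suppose that $j\to\infty$ on some solution. Using $\sigma\le1$ and $\rho_\phi\ge\dot\phi^2/2$, we get
\be
0\le-\frac{d\ln\rho_\phi}{d\phi}=\frac{\sigma(\rho_\phi+\rho_m)\dot\phi}{\rho_\phi}\le\dot\phi+\frac2j\to0.
\ee
So $\rho_\phi\ge ce^{-\lambda\phi/2}$ and $V/\rho_\phi\to0$. Then $g\to2$, and $\Omega\to0$ by (\ref{Om}). The second equation in (\ref{j}) gives $d\ln\rho_m/d\phi\to0$, so $\rho_m^{-2}\le Ce^{\lambda\phi/2}$. But an integration by parts shows that $|V_\phi|e^{\lambda\phi/2}$ is integrable, and then the first equation in (\ref{j}) bounds $j$. This contradiction shows that (iii) implies (ii). Clearly (ii) implies (i).

\emph{The set of end states.} Put $k=2/j_\infty=\sqrt6/x_\infty$ and $f=|V_\phi|e^{k\phi}$. Writing $V=\int_\phi^\infty|V_\phi|\,d\xi$ and exchanging the order of integration, we see that (\ref{crit}) is equivalent to $\int^\infty\phi f\,d\phi<\infty$. First-moment conditions of this type, and the method of integrating from infinity used below, are familiar from Atkinson's work on second-order equations \cite{atkinson}. Define $U$ by $\rho_m^{-2}=e^{k\phi+U}$. Then (\ref{j}), with the condition $j\to j_\infty$, reads
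\be
j^2=j_\infty^2-2\int_\phi^\infty fe^U d\xi,\qquad \frac{dU}{d\phi}=G\equiv\frac{2\sigma}j\left(1+\frac12j^2\rho_m+\frac V{\rho_m}\right)-k.\label{U}
\ee

Suppose that a solution has the limit $j_\infty$. Let $D=2/j-k\ge0$ and $W=\int_{\phi_0}^\phi D\,d\xi$, with $\phi_0>0$ large. We have $G=D+O(\rho_m)$, and $\rho_m$ is integrable in $\phi$, so $U-W$ is bounded. Therefore $-dD/d\phi=2fe^U/j^3\ge cfe^W$. Multiplying by $\phi e^{-W}$ and integrating by parts, we find for every $\phi_1>\phi_0$
\be
c\int_{\phi_0}^{\phi_1}\phi f\,d\phi\le\left[-\phi De^{-W}\right]_{\phi_0}^{\phi_1}+\int_{\phi_0}^{\phi_1}(1-\phi D)De^{-W}d\phi\le\phi_0D(\phi_0)+1 .
\ee
So (\ref{crit}) is necessary.

Conversely, assume (\ref{crit}). Then $T(\phi)=\int_\phi^\infty f\,d\xi$ is integrable and $V\le Te^{-k\phi}$. Let $U$ be any continuous function on $[\phi_0,\infty)$ with supremum norm $\|U\|\le1$. Define $\rho_m=e^{-(k\phi+U)/2}$, then $j>0$ by the first equation in (\ref{U}), $\rho_\phi$ by (\ref{j}), $\sigma$ by the Friedmann equation, and $G=G[U]$ by (\ref{U}).

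For large $\phi_0$ we have $j\ge j_\infty/2$. The difference $j-j_\infty$ is $O(T)$, while $\rho_m$, $V/\rho_m$ and $\sigma-1$ are $O(e^{-k\phi/2})$. Their Lipschitz constants with respect to $U$ obey the same bounds, because $e^U$ is Lipschitz on $[-1,1]$ and $\sigma$ is a smooth function of $\rho$ near $\rho=0$. Thus
\be
|G[U]|\le C\left(T+e^{-k\phi/2}\right),\qquad |G[U]-G[\tilde U]|\le C\left(T+e^{-k\phi/2}\right)\|U-\tilde U\|,
\ee
with $C$ independent of $U$, $\tilde U$ and of large $\phi_0$. The map $U\mapsto-\int_\phi^\infty G[U]\,d\xi$ is therefore a contraction of the unit ball once $\phi_0$ is large enough. Its fixed point solves (\ref{U}). Setting $dt=d\phi/(j\rho_m)$ gives a solution of (\ref{field}) with the prescribed $x_\infty$. This proves Theorem 2.

For $V=V_0e^{-\lambda\phi}$ with $\lambda>0$, condition (\ref{crit}) is simply $x_\infty>\sqrt6/\lambda$. The end states become ordinary critical points if $b$ is replaced by $H=1/(\sqrt2b)$. From (\ref{field}),
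\be
x'=(\kappa-1)x+\frac{\lambda y^2}{\sqrt6},\qquad y'=\left(\kappa-\frac{\lambda x}{\sqrt6}\right)y,\qquad H'=-\kappa H,\qquad \kappa=\frac{1+H(1+x^2-y^2)}{1+2H}.
\ee
This system is regular at $H=0$. Every point $(x,0,0)$ is critical, with eigenvalues $0$, $1-\lambda x/\sqrt6$ and $-1$. By Theorem 2, every solution converges to a point of the open half-line
\be
\{(x,y,b):\ x>\sqrt6/\lambda,\ y=0,\ b=\infty\},\label{line}
\ee
and every point of this half-line is the limit of some solution. In particular, $x_\infty$ exceeds twice the value $\sqrt{3/2}/\lambda$ that $x$ takes at the scaling saddle of \cite{quiros}, when that saddle exists.

Since $d(1/\rho_m)/dt=3H/\rho_m\to1$, the late-time behaviour in the original units is
\be
H\sim\frac1{3t},\qquad \rho_m\sim\frac{2\mu^2}{r_ct},\qquad \phi\sim\sqrt{\frac23}\,\mu x_\infty\ln t,\qquad \rho_\phi\sim\frac{\dot\phi^2}2\sim\frac{\mu^2x_\infty^2}{3t^2}.
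\ee
This confirms the observation in \cite{quiros} that there is no isolated future attractor. The growth of the kinetic energy reported there does not persist, however: $\dot\phi^2/2$ decays and $x$ saturates. We also find $q\to2$, the value for pure dust on a tensionless brane \cite{zon}, however small $\lambda$ is. The effective dark energy density of \cite{zhang}, $3\mu^2H^2-\rho_m$, is asymptotic to $-\rho_m$. The accelerating and phantom epochs found there for an ordinary scalar field are therefore transient for all initial data.

The self-accelerating branch is simpler. For $\theta=+1$, equation (\ref{field}) gives $H\ge1$. If $\limsup\Omega<1$, then $\dot\phi^2\le C\rho_m\le Ce^{-3\gamma t}$, so $\phi$ is bounded and $V\ge c$. This contradicts $V\le C\rho_m\to0$. Hence $\limsup\Omega=1$, and on this branch no runaway potential admits late-time scaling.

We conclude that, for flat homogeneous universes with dust and a runaway potential, the question raised in \cite{zhang,quiros} has a complete answer at late times. A solution with a finite nonzero limit of $\rho_\phi/\rho_m$ exists only on the normal branch. There it exists if and only if
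\be
0<\lim_{\phi\to\infty}\phi^2V(\phi)<\frac{8\mu^4}{r_c^2},
\ee
and then every solution satisfies
\be
\frac{\rho_\phi}{\rho}\to\frac{r_c}{\sqrt8\,\mu^2}\left(\lim_{\phi\to\infty}\phi^2V\right)^{1/2}.
\ee
The exponential potential fails this condition. Its scaling saddle describes a stage of four-dimensional evolution, after which every trajectory ends on the half-line (\ref{line}).

\end{document}
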